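\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{statement}{}[section]
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{corollary}[statement]{Corollary}

\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\W{\mathcal W}
\newcommand\V{\mathcal V}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\ind{{\bf 1}}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}

\title{\bf Schatten class Carleson embeddings in the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{We characterize, for every $0<p<\infty$, the measures $\mu$ for which the embedding of the Hardy space $H^2(\D^d)$ into $L^2(\mu)$ is in the Schatten class $S_p$. Carleson's rectangle condition does not imply boundedness, but its $\ell^{p/2}$ version is necessary and sufficient for $S_p$. We prove the same result for weighted Dirichlet spaces and for spaces whose weight is not a product, and we give a criterion for the Dirichlet space of the polydisc when $p\geq2$. We deduce that the holomorphic and the separately harmonic embeddings lie in the same Schatten classes, and we describe the composition operators on $H^2(\D^d)$ which are in $S_p$.}

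\section{Introduction}

The Carleson embeddings $J_\mu\colon H^2(\D)\to L^2(\mu)$ which belong to a Schatten class $S_p$ were described in 1987 by D. Luecking \cite{Lue}, in terms of the masses of the inner halves of the dyadic Carleson windows. His theorem also covers the spaces with norm $\big(\sum (k+1)^\alpha|a_k|^2\big)^{1/2}$, $\alpha<1$, provided that $\alpha p<2$. J. Pau and J. \'A. Pel\'aez \cite{PP} went beyond this range for integration operators, and J. \'A. Pel\'aez and J. R\"atty\"a \cite{PR} treated doubling weights. In several variables, there are criteria for the Bergman spaces of bounded symmetric domains (K. Zhu \cite{Zhu}) and for the Hardy space of the ball (J. Pau and A. Per\"al\"a \cite{PauPer}).

In the polydisc, boundedness is already a hard question. L. Carleson \cite{Car} showed in 1974 that the condition on rectangles does not suffice. S.-Y. A. Chang \cite{Chang} found the right condition, on open sets, for separately harmonic functions. Whether it is necessary for the holomorphic space $H^2(\D^d)$ remained unknown for a long time (see \cite{CD}), and a negative answer has just appeared in \cite{Bidisc}. For the Dirichlet space, boundedness was characterized in \cite{AMPS} for $d=2$, in \cite{MPVZ} for $d=3$, and only this year, by M. Paparizos and G. Psaromiligkos \cite{PaPs}, for every $d$. These three works rely on a product structure of the weight. To our knowledge, no geometric description of the embeddings in $S_p$, $p\neq2$, was known for the Hardy or the Dirichlet spaces of $\D^d$, $d\geq2$. We give one in this paper. It involves only the masses of single rectangles.

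\medskip
Our results are related to two ideas of P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza \cite{LLQR}. The first (\cite{LLQR}, Proposition~3.3) is to state Luecking's criterion with whole Carleson windows. In the disc, this is an equivalent formulation. In the polydisc it gives much more, because two windows which cross each other meet along a third window, and the mass of this third window measures their interaction. The second idea, which we use in Theorem~\ref{same}, is that, for $p>2$, one improves an operator by spreading the arguments of the measure at fixed modulus, and that an inner factor achieves this.

In Section~\ref{prelim}, we prove the estimate for crossing windows (Proposition~\ref{crossing}), and we reduce the embeddings to a dyadic model.

In Section~\ref{regular}, we characterize the embeddings in $S_p$, for all $0<p<\infty$, for a class of weighted spaces (Theorem~\ref{main}). This class contains the Hardy space, the Bergman spaces, the weighted Dirichlet spaces, and Hardy--Sobolev spaces whose weight is not a product. It follows that the difference found in \cite{Bidisc} between holomorphic and separately harmonic functions is invisible in every Schatten class (Corollary~\ref{Hardy}). In the range where Luecking's own condition is valid, which includes the Hardy space, we expect that his interpolation argument could also be adapted. Outside this range his condition is not the right one, and the windows are needed.

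In Section~\ref{Dirichlet}, we treat the Dirichlet space of $\D^d$, and more general product weights, for $p\geq2$ (Theorem~\ref{product}). We have no result for this space when $p<2$.

In Section~\ref{modulus}, we describe the composition operators on $H^2(\D^d)$ which are in $S_p$. We then show that inner factors can move an \emph{unbounded} composition operator into $S_p$, for any given $p>2$ (Theorem~\ref{same}).

\medskip
Several of our tools are classical. The frame of Section~\ref{prelim} is of the type of Frazier and Jawerth \cite{FJ}. Model operators known only through the size and the support of their columns go back to Rochberg and Semmes \cite{RS}, and the use of Russo's inequality in such questions to Janson and Wolff \cite{JW}. The lower estimate for $p<2$ follows Luecking's method.

\section{Notation}

We fix $d\geq2$ and $0<p<\infty$, and \emph{we always set $q=p/2$}. The constants in $\lesssim$ and $\approx$ may depend on $d$, on $p$ and on the weight, but never on the measure $\mu$. We write $\N=\{0,1,\ldots\}$. For $n,l\in\Z^d$, we set $|n|=\sum|n_i|$; the order, the maximum $n\vee l$, the minimum $n\wedge l$ and the positive part $n_+$ are taken coordinatewise.

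For $k\in\N$ and $0\leq j<2^k$, the dyadic Carleson window and the Luecking set are:
\begin{align*}
W_{k,j}&=\{z\in\D\,;\ |z|\geq1-2^{-k},\ \ 2\pi j2^{-k}\leq\arg z<2\pi(j+1)2^{-k}\},\\
R_{k,j}&=\{z\in W_{k,j}\,;\ |z|<1-2^{-k-1}\},
\end{align*}
with $W_{0,0}=\D$. A \emph{window of generation} $n\in\N^d$ is a product $W=\prod_iW_{n_i,j_i}$. We associate with it the set $R(W)=\prod_iR_{n_i,j_i}$ and the point $\zeta_W=(\e^{2\pi ij_12^{-n_1}},\ldots,\e^{2\pi ij_d2^{-n_d}})$. One has:
\begin{equation}\label{size}
|z_i-\zeta_{W,i}|\leq8\cdot2^{-n_i}\qquad\text{for }z\in W.
\end{equation}
The $2^{|n|}$ windows of generation $n$ are disjoint. We denote their set by $\W_n$, and $\W=\bigcup_n\W_n$. The intersection of $W\in\W_n$ and $V\in\W_l$ is empty or belongs to $\W_{n\vee l}$. Each window $W$ is the disjoint union of the sets $R(V)$, $V\subseteq W$.

\smallskip
A \emph{weight} is a family $\beta=(\beta_k)_{k\in\N^d}$ of positive numbers such that $\beta_k\approx\beta_{k'}$ whenever $\frac12\leq\frac{k_i+1}{k'_i+1}\leq2$ for all $i$. The space $H^2(\beta)$ consists of the holomorphic functions on $\D^d$ such that $\|f\|^2=\sum\beta_k|\hat f(k)|^2<\infty$. We set:
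\begin{displaymath}
\lambda_n=\frac{2^{|n|}}{\beta_{(2^{n_1}-1,\ldots,2^{n_d}-1)}}\,,
\end{displaymath}
and $\lambda_W=\lambda_n$ for $W\in\W_n$. There is $A>0$ such that:
\begin{equation}\label{doubling}
\lambda_n\leq2^{A|n-l|}\lambda_l\qquad\text{for all }n,l.
\end{equation}
We say that $\beta$ is \emph{regular} if, for some $\delta>0$:
\begin{equation}\label{growth}
\lambda_n\gtrsim2^{\delta|n-l|}\lambda_l\qquad\text{for }n\geq l.
\end{equation}
The weight $\prod(k_i+1)^{\alpha_i}$ is regular when all the $\alpha_i$ are $<1$. It gives the Hardy space for $\alpha_i=0$ (then $\lambda_n=2^{|n|}$), the Bergman spaces for $\alpha_i<0$, and the weighted Dirichlet spaces for $0<\alpha_i<1$. For $\alpha_i=1$ we get the Dirichlet space, where $\lambda_n=1$. The Hardy--Sobolev weight $(1+|k|)^\alpha$, for which $\lambda_n\approx2^{|n|-\alpha\max n_i}$, is regular for $\alpha<1$.

\smallskip
For a finite positive measure $\mu$ on $\D^d$, we denote by $J_\mu\colon H^2(\beta)\to L^2(\mu)$ the inclusion, and we set:
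\begin{displaymath}
\sigma_n=\sum_{W\in\W_n}\mu(W)^q.
\end{displaymath}
We write $\|T\|_p$ for the norm (or quasi-norm) in $S_p$, with the value $+\infty$ if $T\notin S_p$. When $\mu$ is restricted to $r\D^d$, the quantities $\|J_\mu\|_p$ and $\sigma_n$ increase to their values for $\mu$ as $r\to1$. Hence \emph{in the proofs of the estimates we may assume that $\mu$ has compact support in $\D^d$}. Only finitely many windows then have positive mass.

\smallskip
We shall use the following facts; see \cite{McC} for the first three.

\smallskip
(S1) If $p\geq2$, then $\sum\|Tx_j\|^p\leq\|T\|_p^p$ for every orthonormal system $(x_j)$.

(S2) If $p\leq2$, then $\|T\|_p^p\leq\sum\|Tx_j\|^p$ for every orthonormal basis $(x_j)$. In particular, the $S_p$ norm of a matrix is then at most the $\ell^p$ norm of its entries.

(S3) $\|\cdot\|_p^{\min(1,p)}$ is subadditive.

(S4) (B. Russo \cite{Russo}) If $q>2$ and $1/q+1/q'=1$, every finite matrix $B=(b_{ij})$ satisfies $\|B\|_q\leq\big([B]\,[B^\ast]\big)^{1/2}$, where $[B]^q=\sum_i\big(\sum_j|b_{ij}|^{q'}\big)^{q/q'}$.

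\section{Preliminaries}\label{prelim}

\subsection{Windows and Luecking sets in the polydisc}

We first check how far Proposition~3.3 of \cite{LLQR} extends.

\begin{proposition}\label{sets}
If \eqref{growth} holds with $\delta>1-1/q$, then:
\begin{equation}\label{equiv}
\sum_{W\in\W}\big(\lambda_W\mu(W)\big)^q\approx\sum_{W\in\W}\big(\lambda_W\mu(R(W))\big)^q.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} The right-hand side is the smaller one. For $W\in\W_n$, write $\mu(W)=\sum_{\kappa\in\N^d}\mu_\kappa(W)$, where $\mu_\kappa(W)$ is the sum of the $2^{|\kappa|}$ numbers $\mu(R(V))$ with $V\in\W_{n+\kappa}$ and $V\subseteq W$. By \eqref{growth}, and by H\"older's inequality if $q>1$:
\begin{displaymath}
\sum_W\big(\lambda_W\mu_\kappa(W)\big)^q\lesssim2^{-|\kappa|(\delta q-(q-1)_+)}\sum_V\big(\lambda_V\mu(R(V))\big)^q.
\end{displaymath}
It remains to sum over $\kappa$, using the triangle inequality in $\ell^q$ if $q\geq1$, and the subadditivity of $x\mapsto x^q$ if $q<1$. \qed

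\medskip
\noindent{\bf Remark.} For the weight $\prod(k_i+1)^\alpha$, $0<\alpha<1$, the hypothesis reads $\alpha p<2$, and it cannot be removed. Indeed, let $\mu$ be the normalized Lebesgue measure of the torus $(1-2^{-k})\T^d$. The two sides of \eqref{equiv} are $\sum_{\max n_i\leq k}2^{|n|(1-\alpha q)}$ and $2^{dk(1-\alpha q)}$, and their ratio is unbounded in $k$ when $\alpha q\geq1$.

\medskip
The next result is the main step of the paper. We state it for abstract families of sets, because Section~\ref{Dirichlet} applies it to a part of the generations only.

\begin{proposition}\label{crossing}
Let $q\geq1$. For each $s\in\N^d$, let $\V_s$ be a finite family of disjoint measurable sets. Assume that, for $V\in\V_s$ and $V'\in\V_{s'}$, the set $V\cap V'$ is empty or belongs to $\V_{s\vee s'}$. Let $\gamma_s>0$ satisfy $\gamma_{s'}\geq c\,2^{\delta|s'-s|}\gamma_s$ for $s'\geq s$, with $c,\delta>0$. Let $|\psi_{s,V}|\leq\ind_V$, and let $S$ be the operator from $\ell^2$ to $L^2(\mu)$ which sends the basis vector $e_{s,V}$ to $\gamma_s^{1/2}\psi_{s,V}$. Then:
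\begin{displaymath}
\|S\|_{2q}^{2q}\leq C\sum_s\gamma_s^q\sum_{V\in\V_s}\mu(V)^q,
\end{displaymath}
where $C$ depends only on $d$, $q$, $c$ and $\delta$.
\end{proposition}

\noindent{\bf Proof.} Set $x_s=\big(\sum_{V\in\V_s}\mu(V)^q\big)^{1/q}$ and $y_s=\gamma_sx_s$. The matrix of $S^\ast S$ is made of blocks $(\gamma_s\gamma_{s'})^{1/2}B_{s,s'}$, and the entry of $B_{s,s'}$ of index $(V,V')$ has modulus at most $\mu(V\cap V')$. Fix $s$ and $s'$, and let $r=s\vee s'$. The non-empty sets $V\cap V'$ are disjoint, so they are distinct members of $\V_r$. Hence:
\begin{equation}\label{two facts}
\sum_{V,V'}\mu(V\cap V')^q\leq x_r^q\qquad\text{and}\qquad\sum_{V'}\mu(V\cap V')\leq\mu(V).
\end{equation}
We claim that, with $\theta=1$ if $q\leq2$, and $\theta=1/(q-1)$ if $q>2$:
\begin{equation}\label{block}
\|B_{s,s'}\|_q\leq(x_sx_{s'})^{(1-\theta)/2}\,x_r^\theta.
\end{equation}
For $q\leq2$, this follows from (S2) and \eqref{two facts}. For $q>2$, we have $1/q'=(1-\theta)+\theta/q$, so the $\ell^{q'}$ norm of a row is at most its $\ell^1$ norm to the power $1-\theta$, times its $\ell^q$ norm to the power $\theta$. By \eqref{two facts} and H\"older's inequality:
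\begin{displaymath}
[B_{s,s'}]^q\leq\sum_V\mu(V)^{q(1-\theta)}\Big(\sum_{V'}\mu(V\cap V')^q\Big)^\theta\leq x_s^{q(1-\theta)}x_r^{q\theta}.
\end{displaymath}
The adjoint satisfies the same estimate with $x_{s'}$ in place of $x_s$, and (S4) gives \eqref{block}.

Now $|r-s|+|r-s'|=|s-s'|$, so that $\gamma_s\gamma_{s'}\leq c^{-2}2^{-\delta|s-s'|}\gamma_r^2$. Therefore:
\begin{align*}
(\gamma_s\gamma_{s'})^{1/2}\|B_{s,s'}\|_q&\leq\Big(\frac{\gamma_s\gamma_{s'}}{\gamma_r^2}\Big)^{\theta/2}(y_sy_{s'})^{(1-\theta)/2}\,y_r^\theta\\
&\leq c^{-\theta}\,2^{-\theta\delta|s-s'|/2}\max(y_s,y_{s'},y_r).
\end{align*}
For $\kappa\in\Z^d$, let $G_\kappa$ be the part of $S^\ast S$ formed by the blocks with $s'=s+\kappa$. These blocks have mutually orthogonal domains and mutually orthogonal ranges, and for them $r=s+\kappa_+$. It follows that:
\begin{displaymath}
\|G_\kappa\|_q^q=\sum_s(\gamma_s\gamma_{s+\kappa})^{q/2}\|B_{s,s+\kappa}\|_q^q\leq3\,c^{-\theta q}\,2^{-q\theta\delta|\kappa|/2}\sum_sy_s^q.
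\end{displaymath}
Since $\|S\|_{2q}^2=\|S^\ast S\|_q\leq\sum_\kappa\|G_\kappa\|_q$, the proposition follows. \qed

\subsection{A frame attached to the windows}

In this subsection, $\beta$ is any weight. Choose a ${\cal C}^\infty$ function $\eta\geq0$, supported by $[1/2,2]$, such that $\sum_{k\in\Z}\eta(2^{-k}x)^2=1$ for $x>0$. For $k\in\N$, set:
\begin{displaymath}
P_k(w)=2^{-k}\sum_{j\geq0}\eta\big(2^{-k}(j+1)\big)\,w^j.
\end{displaymath}
Then $P_0=1$, the degree of $P_k$ is less than $2^{k+1}$, and $P_k(1)\approx1$. Fix an integer $k_0$ with $(1+2^{4-k_0})^d\leq3/2$. For $W\in\W_n$, we write $\tilde n_i=(n_i-k_0)_+$ and:
\begin{displaymath}
h_W(z)=\prod_{i=1}^dP_{\tilde n_i}\big(\overline{\zeta_{W,i}}\,z_i\big),\qquad u_W=\lambda_W^{1/2}h_W.
\end{displaymath}

\begin{lemma}\label{frame}
$(a)$ $\Re h_W\gtrsim1$ on $W$.

$(b)$ For every $N$, one has $|h_W(z)|\leq C_N\prod_i\big(1+2^{n_i}|z_i-\zeta_{W,i}|\big)^{-N}$ on $\D^d$.

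$(c)$ For an equivalent Hilbert norm on $H^2(\beta)$, the map $\Theta\colon\ell^2(\W)\to H^2(\beta)$ defined by $\Theta e_W=u_W$ is a coisometry.
\end{lemma}

\noindent{\bf Proof.} $(a)$ The coefficients of $P_k$ are non-negative, so $|P_k(w)/P_k(1)-1|\leq2^{k+1}|1-w|$ for $|w|\leq1$. Let $z\in W$. By \eqref{size}, each factor of $h_W(z)$, divided by $P_{\tilde n_i}(1)$, is within $2^{4-k_0}$ of $1$ (it equals $1$ if $\tilde n_i=0$). Hence $\Re h_W(z)\geq\frac12\prod_iP_{\tilde n_i}(1)$.

$(b)$ The coefficients of $(1-w)^NP_k(w)$ are $2^{-k}$ times the differences of order $N$ of the sequence $\big(\eta(2^{-k}(j+1))\big)_{j\in\Z}$. These differences are $O(2^{-kN})$, and only $O(2^k)$ of them are non-zero. Thus $|P_k(w)|\leq C_N(1+2^k|1-w|)^{-N}$ for $|w|\leq1$.

$(c)$ For $j\in\N^d$, let $c_{n,j}=\prod_i2^{-\tilde n_i}\eta\big(2^{-\tilde n_i}(j_i+1)\big)$ and $b_j=\sum_n\lambda_n2^{|n|}c_{n,j}^2$. If $c_{n,j}\neq0$, then $2^{n_i}\approx j_i+1$ for all $i$, and hence $\lambda_n2^{|n|}4^{-|\tilde n|}\approx1/\beta_j$. Moreover $1\leq\sum_{n_i\geq0}\eta\big(2^{-\tilde n_i}(j_i+1)\big)^2\leq k_0+1$. So $b_j\approx1/\beta_j$, and $\|f\|^2=\sum|\hat f(j)|^2/b_j$ is an equivalent norm. Since $c_{n,j}=0$ unless $j_i<2^{n_i}$ for all $i$, the orthogonality relations for roots of unity give, for this norm:
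\begin{displaymath}
\sum_{W\in\W_n}|\langle f,u_W\rangle|^2=\lambda_n2^{|n|}\sum_j\frac{c_{n,j}^2\,|\hat f(j)|^2}{b_j^2}\,.
\end{displaymath}
Summing over $n$, we get $\|\Theta^\ast f\|=\|f\|$. \qed

\medskip
We use this norm from now on. Then $\|J_\mu\|_p=\|J_\mu\Theta\|_p$.

A family $\psi=(\psi_W)_{W\in\W}$ of measurable functions is called \emph{admissible} if $|\psi_W|\leq\ind_W$ for all $W$. We then define $S_\psi\colon\ell^2(\W)\to L^2(\mu)$ by $S_\psi e_W=\lambda_W^{1/2}\psi_W$.

\begin{proposition}\label{model}
For every $p>0$, one has $\|J_\mu\|_p\lesssim\sup\|S_\psi\|_p$, where the supremum is over all admissible families.
\end{proposition}

\noindent{\bf Proof.} Let $W\in\W_n$ and $z\in\D^d$. For each $i$, let $\nu_i\in\{0,\ldots,n_i\}$ be the least integer with the following property: $z_i$ lies in the window of generation $n_i-\nu_i$ which contains $W_{n_i,j_i}$, or in one of the two adjacent windows of that generation. If $\nu_i\geq1$, the property fails in generation $g=n_i-\nu_i+1$. Then either $1-|z_i|>2^{-g}$, or the angular distance from $z_i$ to $\zeta_{W,i}$ is at least $2\pi2^{-g}$. In both cases $|z_i-\zeta_{W,i}|\geq2^{-g}$. By Lemma~\ref{frame}$(b)$, $|h_W(z)|\lesssim2^{-N|\nu|}$.

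For $0\leq\nu\leq n$ and $\tau\in\{-1,0,1\}^d$, take the window of generation $n-\nu$ which contains $W$, shift its indices by $\tau$ (cyclically), and call the result $W^{\nu,\tau}$. By the above and \eqref{doubling}, we can write $u_W=\sum_{\nu,\tau}u_{W,\nu,\tau}$, with:
\begin{displaymath}
|u_{W,\nu,\tau}|\leq C_N\,2^{-(N-A/2)|\nu|}\,\lambda_{n-\nu}^{1/2}\,\ind_{W^{\nu,\tau}}.
\end{displaymath}
For fixed $\nu$ and $\tau$, the map $W\mapsto W^{\nu,\tau}$, defined on the windows of generation $\geq\nu$, is $2^{|\nu|}$-to-one. Hence the operator which sends $e_W$ to $u_{W,\nu,\tau}$ (and to $0$ for the other windows) is a sum of $2^{|\nu|}$ operators of the form $C_N2^{-(N-A/2)|\nu|}S_\psi Q$, with $\psi$ admissible and $Q$ a partial isometry. Let $\rho=\min(1,p)$. By (S3):
\begin{displaymath}
\|J_\mu\Theta\|_p^\rho\lesssim\sum_{\nu\in\N^d}2^{|\nu|}\,2^{-\rho(N-A/2)|\nu|}\,\sup_\psi\|S_\psi\|_p^\rho,
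\end{displaymath}
and the series converges if $N$ is large enough. \qed

\section{Embeddings in Schatten classes}\label{regular}

\begin{theorem}\label{main}
Let $\beta$ be a regular weight and $0<p<\infty$. For every finite positive measure $\mu$ on $\D^d$, one has:
\begin{equation}\label{criterion}
\|J_\mu\|_p^p\approx\sum_{W\in\W}\big(\lambda_W\,\mu(W)\big)^{p/2}.
\end{equation}
In particular, $J_\mu\in S_p$ if and only if this sum is finite.
\end{theorem}

For $p<2$ we need a lemma, which we prove after the theorem. For $W\in\W_n$ and $V\in\W_l$, set:
\begin{displaymath}
\Delta(V,W)=\prod_{i=1}^d2^{|n_i-l_i|}\big(1+2^{\min(n_i,l_i)}|\zeta_{W,i}-\zeta_{V,i}|\big).
\end{displaymath}

\begin{lemma}\label{tails}
If $\beta$ is regular and $\eps=q\delta/4$, then, uniformly in $V\in\W$:
\begin{displaymath}
\sum_{W\in\W}\Delta(V,W)^\eps\sup_{R(V)}|u_W|^q\lesssim\lambda_V^{q/2}.
\end{displaymath}
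\end{lemma}

\noindent{\bf Proof of Theorem~\ref{main}.} Let $\Sigma$ be the sum in \eqref{criterion}. It is finite, since we may assume that $\mu$ has compact support.

\smallskip
1) \emph{Upper estimate.} Let $\psi$ be admissible. If $p\leq2$, (S2) gives $\|S_\psi\|_p^p\leq\Sigma$. If $p>2$, Proposition~\ref{crossing}, with $\V_s=\W_s$ and $\gamma_s=\lambda_s$, gives $\|S_\psi\|_p^p\lesssim\Sigma$. By Proposition~\ref{model}, $\|J_\mu\|_p^p\lesssim\Sigma$.

\smallskip
2) \emph{Lower estimate for $p\geq2$.} By Lemma~\ref{frame}$(a)$:
\begin{equation}\label{diagonal}
\|J_\mu u_W\|^2\gtrsim\lambda_W\,\mu(W),
\end{equation}
and (S1), applied to $J_\mu\Theta$, gives $\Sigma\lesssim\|J_\mu\|_p^p$.

\smallskip
3) \emph{Lower estimate for $p<2$.} Let $G=(J_\mu\Theta)^\ast(J_\mu\Theta)$. Its entries are $G_{W,W'}=\int u_{W'}\overline{u_W}\,d\mu$, and $\|G\|_q^q=\|J_\mu\|_p^p$. Fix an integer $L\geq1$. We write $W\sim W'$ if, for all $i$, the indices of these two windows satisfy $n_i\equiv n'_i$ modulo $L$ and $j_i\equiv j'_i$ modulo $2^L$. There are at most $(L2^L)^d$ classes. We compress $G$ to each class, separate the diagonal by (S3), and add the results. With \eqref{diagonal}, this gives:
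\begin{equation}\label{split}
\Sigma\lesssim\sum_WG_{W,W}^q\leq(L2^L)^d\,\|J_\mu\|_p^p+\sum_{W\sim W',\ W\neq W'}|G_{W,W'}|^q.
\end{equation}

Let $W\sim W'$ with $W\neq W'$. We claim that, for every $V\in\W_l$:
\begin{equation}\label{far}
\max\big(\Delta(V,W),\Delta(V,W')\big)\geq2^{L/2}.
\end{equation}
This is clear if $n_i\neq n'_i$ for some $i$, because then $|n_i-n'_i|\geq L$. Otherwise $n=n'$ and $j_i\neq j'_i$ for some $i$, so that $|\zeta_{W,i}-\zeta_{W',i}|\geq4\cdot2^{L-n_i}$. One of these two points is then at distance at least $2^{L-n_i}$ from $\zeta_{V,i}$, and the corresponding factor of $\Delta$ is at least $2^L$.

Set $t_V(W)=\sup_{R(V)}|u_W|^q$. The sets $R(V)$ form a partition of $\D^d$, and $q<1$, so:
\begin{displaymath}
|G_{W,W'}|^q\leq\sum_V\mu(R(V))^q\,t_V(W)\,t_V(W').
\end{displaymath}
By \eqref{far} and Lemma~\ref{tails}, the last sum in \eqref{split} is at most:
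\begin{displaymath}
2\cdot2^{-\eps L/2}\sum_V\mu(R(V))^q\Big(\sum_W\Delta(V,W)^\eps\,t_V(W)\Big)^2\lesssim2^{-\eps L/2}\,\Sigma,
\end{displaymath}
with a constant independent of $L$. For $L$ large enough, independently of $\mu$, this term is absorbed by the left-hand side of \eqref{split}. \qed

\medskip
\noindent{\bf Proof of Lemma~\ref{tails}.} Let $V\in\W_l$, $W\in\W_n$ and $z\in R(V)$. We have $|z_i-\zeta_{V,i}|\leq8\cdot2^{-l_i}$ and $|z_i-\zeta_{W,i}|\geq1-|z_i|>2^{-l_i-1}$. Considering the cases $n_i\leq l_i$ and $n_i>l_i$, we get:
\begin{displaymath}
1+2^{n_i}|z_i-\zeta_{W,i}|\gtrsim2^{(n_i-l_i)_+}D_i,\quad\text{where }D_i=1+2^{\min(n_i,l_i)}|\zeta_{W,i}-\zeta_{V,i}|.
\end{displaymath}
Comparing $\lambda_n$ and $\lambda_l$ with $\lambda_{n\wedge l}$, by \eqref{doubling} and \eqref{growth}, we also get:
\begin{displaymath}
\lambda_n\lesssim\lambda_l\prod_i2^{A(n_i-l_i)_+-\delta(l_i-n_i)_+}.
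\end{displaymath}
By Lemma~\ref{frame}$(b)$, the sum to be estimated is therefore $\lesssim\lambda_l^{q/2}$ times the product over $i$ of:
\begin{displaymath}
\sum_{n_i\geq0}2^{\eps|n_i-l_i|}\,2^{-\frac{q\delta}2(l_i-n_i)_+}\,2^{-q(N-\frac A2)(n_i-l_i)_+}\sum_{j_i}D_i^{\eps-Nq}.
\end{displaymath}
If $Nq\geq\eps+2$, the inner sum is $\lesssim2^{(n_i-l_i)_+}$. If moreover $q(N-A/2)>1+\eps$, the outer sum is bounded independently of $l_i$, since $\eps<q\delta/2$. \qed

\medskip
We now specialize to the Hardy space. Let ${\cal P}$ denote the Poisson integral of the polydisc.

\begin{corollary}\label{Hardy}
For $0<p<\infty$ and a finite positive measure $\mu$ on $\D^d$, the following are equivalent:

$(a)$ $J_\mu\colon H^2(\D^d)\to L^2(\mu)$ is in $S_p$;

$(b)$ ${\cal P}\colon L^2(\T^d)\to L^2(\mu)$ is in $S_p$;

$(c)$ $\sum_n\sum_{W\in\W_n}\big(2^{|n|}\mu(W)\big)^{p/2}<+\infty$;

$(d)$ $\sum_n\sum_{W\in\W_n}\big(2^{|n|}\mu(R(W))\big)^{p/2}<+\infty$.
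\end{corollary}

\noindent{\bf Proof.} Theorem~\ref{main} and Proposition~\ref{sets}, with $\delta=1$, show that $(a)$, $(c)$ and $(d)$ are equivalent. By restriction, $(b)$ implies $(a)$.

Assume $(c)$. For $E\subseteq\{1,\ldots,d\}$, let $\mu_E$ be the image of $\mu$ under conjugation of the coordinates whose index is in $E$. The conjugate of a window is covered by $2^d$ windows of the same generation, each of which is used at most $2^d$ times. So $\mu_E$ satisfies $(c)$, and $J_{\mu_E}\in S_p$. Now $L^2(\T^d)$ is the orthogonal sum, over $E$, of the subspaces spanned by the characters $z^k$ with $k_i<0$ exactly for $i\in E$. On such a subspace, ${\cal P}$ is unitarily equivalent to a restriction of $J_{\mu_E}$. This gives $(b)$. \qed

\medskip
\noindent{\bf Remark.} The corollary has no analogue for $p=\infty$. For Carleson's measure \cite{Car}, the numbers $2^{|n|}\mu(W)$ are bounded and ${\cal P}$ is not; by the decomposition above, one of the $J_{\mu_E}$ is unbounded too. By \cite{Bidisc}, the boundedness of $J_\mu$ does not imply that of ${\cal P}$.

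\section{The Dirichlet space and product weights}\label{Dirichlet}

The Dirichlet weight is not regular: all generations have the same $\lambda_n$, and distant generations interact. We shall restore \eqref{growth} by keeping one generation, chosen at random, in each of a sequence of long blocks. We set:
\begin{displaymath}
\Lambda_n=\sum_{l\leq n}\lambda_l.
\end{displaymath}

\begin{theorem}\label{product}
Let $\beta_k=\prod_i\beta^{(i)}_{k_i}$ be a weight such that $\sum_j1/\beta^{(i)}_j=+\infty$ for every $i$, and let $2\leq p<\infty$. For every finite positive measure $\mu$ on $\D^d$, one has:
\begin{equation}\label{criterion2}
\|J_\mu\|_p^p\approx\sum_{n\in\N^d}\lambda_n\,\Lambda_n^{p/2-1}\sum_{W\in\W_n}\mu(W)^{p/2}.
\end{equation}
\end{theorem}

Taking $\lambda_n=1$, we get:

\begin{corollary}
For $2\leq p<\infty$, the embedding of the Dirichlet space of $\D^d$ into $L^2(\mu)$ is in $S_p$ if and only if:
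\begin{displaymath}
\sum_{n\in\N^d}\big[(n_1+1)\cdots(n_d+1)\big]^{p/2-1}\sum_{W\in\W_n}\mu(W)^{p/2}<+\infty.
\end{displaymath}
\end{corollary}

\noindent{\bf Proof of Theorem~\ref{product}.} Let $\Sigma'$ be the sum in \eqref{criterion2}. We have $\lambda_n=\prod_i\lambda^{(i)}_{n_i}$ and $\Lambda_n=\prod_i\Lambda^{(i)}_{n_i}$. Each sequence $\Lambda^{(i)}$ increases to infinity, by hypothesis, and $\Lambda^{(i)}_{k+1}\leq(1+2^A)\Lambda^{(i)}_k$, by \eqref{doubling}.

\smallskip
\emph{The blocks.} We omit the index $i$ for a moment. Set $g_0=0$, and let $g_{k+1}$ be the least integer with $\Lambda_{g_{k+1}}\geq2\Lambda_{g_k}$. Then $\Lambda_{g_{k+1}}\leq2(1+2^A)\Lambda_{g_k}$. Set $I_0=\{0\}$, and $I_k=\{g_{k-1}+1,\ldots,g_k\}$ for $k\geq1$.

For $s\in\N^d$, define:
\begin{displaymath}
g(s)=\big(g^{(i)}_{s_i}\big)_i,\qquad I_s=\prod_iI^{(i)}_{s_i},\qquad\gamma_s=\sum_{n\in I_s}\lambda_n,\qquad s^-=\big((s_i-1)_+\big)_i.
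\end{displaymath}
The blocks $I_s$ form a partition of $\N^d$, and $2^{-d}\Lambda_{g(s)}\leq\gamma_s\leq\Lambda_{g(s)}$. Hence $\gamma_{s'}\geq2^{-d}2^{|s'-s|}\gamma_s$ for $s'\geq s$, and $\gamma_{s^-}\approx\gamma_s$. For $n\in I_s$, we have $g(s^-)\leq n\leq g(s)$, and so $\Lambda_n\approx\gamma_s$. Therefore:
\begin{equation}\label{grouped}
\Sigma'\approx\sum_s\gamma_s^{q-1}\sum_{n\in I_s}\lambda_n\sigma_n.
\end{equation}

\emph{Upper estimate.} For each $i$ and $k$, choose independently a random integer $\xi^{(i)}_k\in I^{(i)}_k$, with probabilities proportional to $\lambda^{(i)}$. Set $\xi(s)=\big(\xi^{(i)}_{s_i}\big)_i$. Then $\xi(s)=n$ with probability $\lambda_n/\gamma_s$ for $n\in I_s$. Since $k\mapsto\xi^{(i)}_k$ is increasing, we have $\xi(s\vee s')=\xi(s)\vee\xi(s')$. Thus, for every choice, the families $\V_s=\W_{\xi(s)}$ and the numbers $\gamma_s$ satisfy the hypotheses of Proposition~\ref{crossing}, with $c=2^{-d}$ and $\delta=1$.

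Let $\psi$ be admissible, and let $T_n=\sum_{W\in\W_n}\langle\,\cdot\,,\psi_W\rangle\psi_W$, acting on $L^2(\mu)$. Then:
\begin{displaymath}
S_\psi S_\psi^\ast=\sum_n\lambda_nT_n={\mathbb E}\sum_s\gamma_sT_{\xi(s)}.
\end{displaymath}
By the convexity of $\|\cdot\|_q^q$, Proposition~\ref{crossing} and \eqref{grouped}:
\begin{displaymath}
\|S_\psi\|_p^p\leq{\mathbb E}\,\Big\|\sum_s\gamma_sT_{\xi(s)}\Big\|_q^q\lesssim{\mathbb E}\sum_s\gamma_s^q\,\sigma_{\xi(s)}\approx\Sigma'.
\end{displaymath}
Proposition~\ref{model} gives $\|J_\mu\|_p^p\lesssim\Sigma'$.

\smallskip
\emph{Lower estimate.} For $p=2$, it follows from (S1) and \eqref{diagonal}, which holds for every weight. Assume $q>1$. Then $\sigma_n\leq\sigma_l$ for $n\geq l$. Set $Y=\sum_s\gamma_s^q\,\sigma_{g(s)}$; this is finite, since $\mu$ has compact support. The map $s\mapsto s^-$ is at most $2^d$-to-one, so \eqref{grouped} gives:
\begin{equation}\label{Y}
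\Sigma'\lesssim\sum_s\gamma_s^q\,\sigma_{g(s^-)}\lesssim Y.
\end{equation}

For each $s$ and each $U\in\W_{g(s^-)}$, let $V_{s,U}$ be a window of greatest mass among the windows of generation $g(s)$ contained in $U$. Set $X=\sum_{s,U}\gamma_s^q\,\mu(V_{s,U})^q$. By H\"older's inequality and \eqref{Y}:
\begin{displaymath}
Y\leq\sum_{s,U}\gamma_s^q\,\mu(V_{s,U})^{q-1}\mu(U)\leq X^{1-1/q}\Big(\sum_s\gamma_s^q\,\sigma_{g(s^-)}\Big)^{1/q}\lesssim X^{1-1/q}\,Y^{1/q}.
\end{displaymath}
Hence $Y\lesssim X$.

It remains to estimate $X$. Given $s$ and $U$, and $n\in I_s$, let $W(n)$ be the window of generation $n$ which contains $V_{s,U}$. It is contained in $U$. Consequently, the unit vectors:
\begin{displaymath}
x_{s,U}=\gamma_s^{-1/2}\sum_{n\in I_s}\lambda_n^{1/2}\,e_{W(n)}
\end{displaymath}
have pairwise disjoint supports in $\W$. By Lemma~\ref{frame}$(a)$, on $V_{s,U}$:
\begin{displaymath}
\Re\Theta x_{s,U}=\gamma_s^{-1/2}\sum_{n\in I_s}\lambda_n\,\Re h_{W(n)}\gtrsim\gamma_s^{1/2}.
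\end{displaymath}
So $\|J_\mu\Theta x_{s,U}\|^2\gtrsim\gamma_s\,\mu(V_{s,U})$, and (S1) gives $X\lesssim\|J_\mu\|_p^p$. With \eqref{Y}, this proves the theorem. \qed

\section{Composition operators and symbols with equal moduli}\label{modulus}

Let $\phi=(\phi_1,\ldots,\phi_d)$ be a holomorphic self-map of $\D^d$, and $C_\phi f=f\circ\phi$. We denote by $\phi^\ast$ the radial limit of $\phi$, by $m$ the normalized Lebesgue measure of $\T^d$, and by $m_\phi$ the image of $m$ under $\phi^\ast$. Recall that, for $d\geq2$, $C_\phi$ may be unbounded on $H^2(\D^d)$.

\begin{corollary}\label{composition}
For $0<p<\infty$, the operator $C_\phi$ is in $S_p\big(H^2(\D^d)\big)$ if and only if $|\phi_i^\ast|<1$ almost everywhere, for every $i$, and:
\begin{displaymath}
\sum_n\sum_{W\in\W_n}\big(2^{|n|}m_\phi(W)\big)^{p/2}<+\infty.
\end{displaymath}
\end{corollary}

\noindent{\bf Proof.} If $C_\phi$ is compact, then $\|\phi_i^k\|\to0$, because $z_i^k$ tends weakly to $0$. Hence $|\phi_i^\ast|<1$ almost everywhere. Under this condition, $m_\phi$ is carried by $\D^d$, and $\|C_\phi f\|=\|J_{m_\phi}f\|$ for every polynomial $f$. The two operators are therefore bounded together, and then have the same singular values. Corollary~\ref{Hardy} applies. \qed

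\medskip
One has $\|C_\phi\|_2^2=\int\prod_i(1-|\phi_i^\ast|^2)^{-1}dm$, so membership in $S_2$ depends only on the moduli $|\phi_i^\ast|$. In the disc, it is shown in \cite{LLQR}, Theorem~4.2, that for $p>2$ a symbol which induces an operator in $S_p$ may have the same modulus as one which induces a non-compact operator. In the polydisc, the same device destroys even boundedness.

\begin{theorem}\label{same}
Let $2<p_0<2d$. There are holomorphic self-maps $\Phi$ and $\Psi$ of $\D^d$, with $|\Phi_i^\ast|=|\Psi_i^\ast|$ almost everywhere for every $i$, such that $C_\Phi$ is unbounded on $H^2(\D^d)$, whereas $C_\Psi\in S_p$ exactly when $p>p_0$.
\end{theorem}

\noindent{\bf Proof.} Let $a=p_0/(2d)$, so that $1/d<a<1$. For $w\in\D$, set:
\begin{displaymath}
v(w)=\exp\big(-(1-w)^a\big),\qquad M(w)=\exp\Big(-\frac{1+w}{1-w}\Big),
\end{displaymath}
and define:
\begin{displaymath}
\Phi(z)=v(z_1)\,(1,1,\ldots,1),\qquad\Psi(z)=v(z_1)\,\big(M(z_1),z_2,\ldots,z_d\big).
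\end{displaymath}
Since $M$ is inner, the boundary moduli are equal. As $|\arg(1-w)^a|\leq a\pi/2$, we have, for $|t|\leq\pi$:
\begin{equation}\label{contact}
1-|v(\e^{it})|\approx|1-v(\e^{it})|\approx|t|^a.
\end{equation}

For $0<\eps<1$, the function $f_\eps(z)=\prod_i\sqrt\eps\,\big(1-(1-\eps)z_i\big)^{-1}$ has norm at most $1$. By \eqref{contact}, $|f_\eps\circ\Phi^\ast|^2\gtrsim\eps^{-d}$ when $z_1=\e^{it}$ and $|t|\leq\eps^{1/a}$. Hence $\|C_\Phi f_\eps\|^2\gtrsim\eps^{1/a-d}$, and $C_\Phi$ is unbounded.

We turn to $\Psi$. Let $W\in\W_n$ and $k=\max_in_i$. We may assume $k$ large, since this discards only finitely many windows. We write $z_1=\e^{it}$ and, as in \cite{LLQR}, we separate the condition $\Psi^\ast(z)\in W$ into two parts.

\smallskip
\emph{Modulus constraint.} It reads $|v(\e^{it})|\geq1-2^{-k}$. By \eqref{contact}, the set of these $t$ has measure $\approx2^{-k/a}$, and it lies in an interval $[-t_k,t_k]$ with $t_k\approx2^{-k/a}$. In particular:
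\begin{equation}\label{total}
\sum_{W\in\W_n}m_\Psi(W)\approx2^{-k/a}.
\end{equation}

\emph{Argument constraint.} The argument of $\Psi_1^\ast$ is $-\omega(t)$, where:
\begin{displaymath}
\omega(t)=\cot(t/2)+\Im(1-\e^{it})^a.
\end{displaymath}
This function is odd, and $\omega(t)\sim2/t$ and $\omega'(t)\sim-2/t^2$ as $t\to0$. On $(0,t_k]$, the change of variable $x=\omega(t)$ gives $|dt|\approx dx/x^2$, with $x\gtrsim1/t_k$. The constraint confines $x$ to a $2\pi$-periodic set whose measure in each period is $2\pi2^{-n_1}$. Hence the corresponding $t\in[-t_k,t_k]$ form a set of measure:
\begin{displaymath}
\lesssim2^{-n_1}\sum_{j\gtrsim1/t_k}\frac1{j^2}\lesssim2^{-n_1}t_k.
\end{displaymath}
For fixed $z_1$, the arguments of $\Psi_2^\ast,\ldots,\Psi_d^\ast$ are independent and uniformly distributed. We conclude that:
\begin{equation}\label{each}
m_\Psi(W)\lesssim2^{-|n|}\,2^{-k/a}.
\end{equation}

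Let $q\geq1$. We use \eqref{each} for the upper bound, and \eqref{total} with H\"older's inequality for the lower bound. This gives:
\begin{displaymath}
\sum_{W\in\W_n}\big(2^{|n|}m_\Psi(W)\big)^q\approx2^{|n|}\,2^{-qk/a}.
\end{displaymath}
The sum of $2^{|n|}$ over the $n$ with $\max_in_i=k$ is $\approx2^{dk}$. By Corollary~\ref{composition}, for $p\geq2$, $C_\Psi$ is in $S_p$ if and only if $\sum_k2^{k(d-q/a)}<+\infty$, that is, $p>2da=p_0$. In particular $C_\Psi\notin S_2$, which settles the case $p<2$. \qed

\section{Questions}

Here are some problems that we leave open.

\smallskip
{\bf 1.} Which embeddings of the Dirichlet space of $\D^d$ are in $S_p$ when $p<2$? Both halves of the proof of Theorem~\ref{product} use $q\geq1$.

\smallskip
{\bf 2.} What is the criterion for weights which are neither regular nor products? A first case is $\beta_k=(1+|k|)^\alpha$ with $1\leq\alpha\leq d$.

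\smallskip
{\bf 3.} Let $K(p)$ be the best constant, for the Hardy space, in the inequality $\|J_\mu\|_p^2\leq K(p)\,\big\|\big(\lambda_W\mu(W)\big)_W\big\|_{\ell^{p/2}}$. By Carleson's example, $K(p)$ is unbounded as $p\to\infty$. How fast does it grow?

\smallskip
{\bf 4.} Let $p>2$ and let $\phi$ be a self-map of $\D^d$. If some symbol with the same boundary moduli as $\phi$ induces an operator in $S_p$, then Corollary~\ref{composition} and H\"older's inequality give:
\begin{displaymath}
\sum_n2^{|n|}\,m\big(\{|\phi_i^\ast|\geq1-2^{-n_i}\text{ for all }i\}\big)^{p/2}<+\infty.
\end{displaymath}
Is this condition sufficient when $d\geq2$?

\end{document}
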